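# Crystalline lattices and torsion crystalline representations over arbitrary iterate extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ozeki's classification of crystalline lattices by $(\varphi,\hat G)$-modules for every $f$-iterate extension and every range of weights, without either of his hypotheses. We show that restriction of torsion crystalline representations with weights in $[0,r]$ to such an extension is fully faithful exactly when $e(r-1)<j_0-1$, where $j_0$ is an explicit invariant of $f$. Beyond this range, we find the exact layer of the tower over which homomorphisms of mod $p$ representations become equivariant, and we decide when one layer works for all exponents.

## 1 Introduction

Throughout, $K$ is a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p\ge2$. We write $G$ for its absolute Galois group and $e$ for its absolute ramification index, and $r\ge0$ is an integer. Fix a polynomial
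$$f(u)=\sum_{i=1}^pa_iu^i\in\mathbb Z_p[u],\qquad a_p=1,\qquad f(u)\equiv u^p \bmod p,$$
a uniformizer $\pi=\pi_0$, and elements $\pi_n\in\overline K$ with $f(\pi_{n+1})=\pi_n$. Let $G_s$ and $G_{\underline\pi}$ be the absolute Galois groups of $K(\pi_s)$ and of the $f$-iterate extension $K_{\underline\pi}=\bigcup_nK(\pi_n)$.

For $f=u^p$, Liu [Li2] built on Kisin's theory [Kis] to classify semi-stable lattices by $(\varphi,\hat G)$-modules. The crystalline ones were singled out in [GLS] and [Oz1], and Du and Liu [DL] gave a prismatic treatment. Cais and Liu [CL] extended Kisin's theory to other $f$.

Ozeki [Oz3, Theorem 3.8] then classified crystalline lattices by a category $\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$ under two hypotheses. One is $v_p(a_1)>\max\{r,1\}$, which bounds the weights unless $a_1=0$ and excludes all Lubin–Tate polynomials. The other, called (P), says that no Frobenius iterate of $f(u)/u$ is a power of the Eisenstein polynomial of $\pi$. We remove both.

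**Theorem 1.1** (= Theorem 3.1 (1)). *For all $f$, $(\pi_n)$ and $r$, the functor $\hat T$ is an anti-equivalence from $\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$ to the category $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$ of lattices in crystalline representations with Hodge–Tate weights in $[0,r]$.*

The proof comes with estimates on the Galois action, which turn out to be sharp for torsion representations. Let $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ be the category of finite quotients of such lattices, and put
$$j_0=\min\{\,j\mid v_p(ja_j)=1\,\}\in\{1,\dots,p\}.$$

**Theorem 1.2** (= Theorem 4.1 for $s=0$). *The restriction functor $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)\to\mathrm{Rep}_{\mathrm{tor}}(G_{\underline\pi})$ is fully faithful if and only if $e(r-1)<j_0-1$.*

Theorems 4.1 and 4.2 of [Oz3] give the sufficient condition $e(r-1)<n_f(p-1)/p$, for a certain integer $n_f\le p$. They assume $j_0=p$ and further conditions on $f$ and $\pi$. For $f=u^p$, sufficiency is proved in [Oz2], after work of Breuil, Kim, Lau, Liu and Abrashkin. Necessity is shown there when $K/\mathbb Q_p$ is finite and $e\mid p-1$ or $p-1\mid e$.

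The next two theorems describe what happens for larger weights.

**Theorem 1.3** (= Theorem 4.1 for $n=1$). *All $G_{\underline\pi}$-homomorphisms between objects of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ killed by $p$ are $G_s$-equivariant if and only if $er<p^s(e+j_0-1)$.*

Let $f^{(n)}$ be the $n$-th iterate of $f$. The order of vanishing of $f^{(n)}(u)-f^{(n)}(\pi)$ at $u=\pi$ is non-decreasing in $n$. Denote its supremum by $m_\pi$, so that $1\le m_\pi\le\infty$.

**Theorem 1.4** (= Theorem 4.2). *There is an $s$ such that all $G_{\underline\pi}$-homomorphisms between objects of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ are $G_s$-equivariant if and only if $v_p(a_1)>\min\{r,m_\pi\}$.*

For $f=u^p$ and odd $p$, [Oz2] proves $G_s$-equivariance for objects killed by $p^n$ when $s>n-1+\log_p(r-(p-1)/e)$. It asks whether the term $n-1$ can be dropped. Corollary 4.3 shows that a bound independent of $n$ exists, but must grow at least linearly in $r$. So the answer is negative.

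Our main external input is the theorem of Bhatt and Scholze on prismatic $F$-crystals [BS2]. Our estimates for the action of $G_s$ are related to the conditions $(\mathrm{Cr}_s)$ that Čoupek [Co] studied for $f=u^p$. The idea of constructing crystalline lifts after an unramified extension is taken from Gao and Liu [GL].

**Notation.** We denote by $I$ the inertia subgroup of $G$, and put $\breve K_0=W(\bar k)[1/p]$. Hodge–Tate weights and Frobenius slopes are normalized so that $\mathbb Q_p(1)$ has weight $1$ and slope $1$. We set
$$h=v_p(a_1)\in\{1,2,\dots,\infty\},\qquad \kappa=e+j_0-1,\qquad \lambda=\frac{\kappa}{e(p-1)}\le\frac p{p-1}.$$
Statement numbers in [Oz3] refer to its arXiv version.

## 2 Preliminary

### 2.1 Basic notation

Let $C$ be the completion of $\overline K$ and $R=\varprojlim\mathcal O_C/p$. The valuation $v_R$ is normalized by $v_R(\underline p)=1$, where $\underline p=(p^{1/p^n})_n$. We write $\bar x\in R$ for the reduction of $x\in W(R)$, and $\theta\colon W(R)\to\mathcal O_C$ for Fontaine's map. For an ideal $\mathfrak a\subset R$, let $W(\mathfrak a)$ be the kernel of $W(R)\to W(R/\mathfrak a)$. It is a $\delta$-ideal, that is, it is stable under $\delta(x)=(\varphi(x)-x^p)/p$.

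Let $\underline\zeta\in R$ be a compatible system of primitive $p^n$-th roots of unity, and put
$$\mu=[\underline\zeta]-1,\quad \mathfrak t=\varphi^{-1}(\mu),\quad \xi=\mu/\mathfrak t,\quad \xi_i=\varphi^i(\xi),\quad t=\log[\underline\zeta].$$
Then $\xi_i$ generates the prime ideal $\ker(\theta\varphi^{-i})$, and it is a unit of $B^+_{\mathrm{cris}}$ for $i\ge1$. We have $v_R(\bar\xi_i)=p^i$ and $v_R(\bar{\mathfrak t})=1/(p-1)$.

As in [CL, Section 2], we regard $\mathfrak S=W(k)[\![u]\!]$ as a subring of $W(R)^{G_{\underline\pi}}$, with $\varphi(u)=f(u)$ and $\theta(\varphi^{-n}u)=\pi_n$. The minimal polynomial $E=E(u)$ of $\pi$ over $K_0=W(k)[1/p]$ generates $\xi W(R)$. Let $\mathcal O_{\mathcal E}\subset W(\mathrm{Fr}R)$ be the $p$-adic completion of $\mathfrak S[1/u]$. Reduction modulo $p$ and induction give $\mathcal O_{\mathcal E}\cap W(R)=\mathfrak S$.

The projection $R\to\bar k$ induces a map $\nu\colon B^+_{\mathrm{cris}}\to\breve K_0$, which kills $u$ and $t$. Limits in $B^+_{\mathrm{cris}}$ are $p$-adic. We have
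$$\nu(x)=0\ \Longrightarrow\ \varphi^n(x)\to0.\tag{2.1}$$
Indeed, write $x\in A_{\mathrm{cris}}$ as $\sum_{i\ge 0}x_i[\underline p]^i/i!$ with $x_i\in W(R)$. Under $\varphi^n$, the terms with $i\ge1$ tend to $0$ uniformly. So does $x_0$ if its Teichmüller coefficients lie in the maximal ideal of $R$.

### 2.2 Étale $\varphi$-modules and Kisin modules

There is an exact covariant equivalence $L\mapsto M(L)$ from finitely generated $\mathbb Z_p$-representations of $G_{\underline\pi}$ to étale $\varphi$-modules over $\mathcal O_{\mathcal E}$. It satisfies $W(\mathrm{Fr}R)\otimes M(L)=W(\mathrm{Fr}R)\otimes L$ (see [CL, Section 3.2]).

A *Kisin module* is a finite free $\mathfrak S$-module $\mathfrak M$ with an isomorphism $\varphi^*\mathfrak M[1/E]\simeq\mathfrak M[1/E]$. It is *of height $r$* if $E^r\mathfrak M\subset\mathfrak S\varphi(\mathfrak M)\subset\mathfrak M$. Put
$$L(\mathfrak M)=(W(\mathrm{Fr}R)\otimes_{\mathfrak S}\mathfrak M)^{\varphi=1},$$
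so that $M(L(\mathfrak M))=\mathcal O_{\mathcal E}\otimes\mathfrak M$. We embed $W(R)\otimes_{\varphi,\mathfrak S}\mathfrak M$ in $W(\mathrm{Fr}R)\otimes L(\mathfrak M)$ by $a\otimes x\mapsto a\varphi(x)$. We use the following facts.

- **(K1)** [BMS, Lemma 4.26]. We have $W(R)[1/\mathfrak t]\otimes\mathfrak M=W(R)[1/\mathfrak t]\otimes L(\mathfrak M)$. Hence $B_{\mathrm{cris}}\otimes_\varphi\mathfrak M=B_{\mathrm{cris}}\otimes L(\mathfrak M)$, and $\Xi(\mathfrak M)=B^+_{\mathrm{dR}}\otimes_\varphi\mathfrak M$ is a lattice in $B_{\mathrm{dR}}\otimes L(\mathfrak M)$.
- **(K2)** [CL, Proposition 3.3.1]. If $\mathfrak M$ is of height $r$, then $\mathfrak M\subset W(R)\otimes L(\mathfrak M)$.
- **(K3)** (Fargues; [BMS, Theorem 4.28]). A linear map $L(\mathfrak M)\to L(\mathfrak M')$ that carries $\Xi(\mathfrak M)$ into $\Xi(\mathfrak M')$ carries $W(R)\otimes\mathfrak M$ into $W(R)\otimes\mathfrak M'$.

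### 2.3 The $G$-action on $u$

Put $u_g=gu-u$. Then $\varphi(u_g)=u_gw_g$, where $w_g\in W(R)$ is the value of $(f(X)-f(Y))/(X-Y)$ at $(gu,u)$.

**Lemma 2.1.** *For $n\ge1$, choose $\rho_n$ with $\rho_n^{p-1}=-f'(\pi_n)$. Then*
$$v_p(\rho_n)=c_n:=\frac1{p-1}\Big(1+\frac{j_0-1}{ep^n}\Big),$$
*and the monic polynomial $\rho_n^{-p}\big(f(\pi_n+\rho_nZ)-\pi_{n-1}\big)$ is integral with reduction $Z^p-Z$.*

*Proof.* For $1\le l<p$, the coefficient of $Z^l$ in $f(\pi_n+Z)$ is $b_l=\sum_i\binom ila_i\pi_n^{i-l}$. Each $\binom ila_i$ is divisible by $p$, and by $p^2$ if $i<j_0$. Hence $v_p(b_l)\ge1+(j_0-l)/(ep^n)$, with equality for $l=1$. Since $c_n>1/(ep^n)$, we get $v_p(b_l\rho_n^l)>v_p(b_1\rho_n)=pc_n$ for $1<l<p$. ∎

Part (1) of the next proposition is essentially [Oz3, Propositions 3.12 and 4.17]. Put $\mathfrak a_s=\{x\in R\mid v_R(x)\ge p^s\lambda\}$.

**Proposition 2.2.** *Let $g\in G_N\smallsetminus G_{N+1}$.*

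1. *We have $u_g=\xi_0\xi_1\cdots\xi_N\,\alpha_g$, where $\alpha_g\in W(R)$ generates a $\delta$-ideal and $v_R(\bar\alpha_g)=\lambda$.*
2. *We have $u_g/E\in W(\mathfrak a_N)$.*

*Proof.* (1) Since $\theta\varphi^{-i}(u_g)=g\pi_i-\pi_i$, the distinct primes $\xi_0,\dots,\xi_N$ divide $u_g$, while $\xi_{N+1}$ does not. This defines $\alpha_g$. As $\xi_{N+1}$ divides $\varphi(u_g)$, it divides $w_g$. Thus $\varphi(\alpha_g)=\alpha_g\xi_0w_g/\xi_{N+1}$ is a multiple of $\alpha_g$.

Put $d_n=v_p(g\pi_n-\pi_n)$. Lemma 2.1 gives $d_{N+1}=c_{N+1}$. Suppose that $n>N+1$ and $d_{n-1}\le c_{n-1}=pc_n-1$. The polynomial of Lemma 2.1 then takes a value of valuation $d_{n-1}-pc_n<0$ at $(g\pi_n-\pi_n)/\rho_n$. So $d_n=d_{n-1}/p<c_n$. By induction,
$$v_R(\bar u_g)=\lim_n p^nd_n=p^{N+1}c_{N+1}=1+p+\dots+p^N+\lambda .$$
Hence $v_R(\bar\alpha_g)=\lambda$. In particular $W(R)/\alpha_g$ has no $p$-torsion, so $\alpha_g$ divides $\delta(\alpha_g)$.

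(2) The Witt coordinates of $x\in W(R)$ are the reductions of universal polynomials without constant term in $x,\delta x,\delta^2x,\dots$. So $\alpha_g\in W(\mathfrak a_0)$. It remains to see that $\xi_iW(\mathfrak a_{i-1})\subset W(\mathfrak a_i)$ for $i\ge1$.

Up to a unit, $\xi_i=[\underline p]^{p^i}-p$. Multiplication by $p$ shifts the coordinates and raises them to the $p$-th power. Multiplication by $[\underline p]^{p^i}$ adds at least $p^i$ to their valuations, and $p^i+p^{i-1}\lambda\ge p^i\lambda$ because $\lambda\le p/(p-1)$. ∎

If $h<\infty$, choose $\epsilon\in W(\bar k)^\times$ with $\varphi(\epsilon)=p^{-h}a_1\epsilon$. Since $\mathrm{Fil}^0B_{\mathrm{cris}}^{\varphi=1}=\mathbb Q_p$, we have
$$V_0:=\{x\in\mathrm{Fil}^hB_{\mathrm{cris}}\mid\varphi(x)=a_1x\}=\mathbb Q_p\,\epsilon t^h .$$

**Lemma 2.3.**

1. *For every integer $a<h$, we have $\varphi^n(u)/p^{na}\to0$, and hence $\varphi^n(u_g)/p^{na}\to0$.*
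2. *If $h<\infty$, then $\ell=\lim_n\varphi^n(u)/a_1^n$ exists in $B^+_{\mathrm{cris}}$, with $\varphi(\ell)=a_1\ell$ and $\nu(\ell)=0$. For each $g$ and all large $n$, we have $g\ell-\ell\in\varphi^n(u_g)(B^+_{\mathrm{cris}})^\times$. In particular, $\ell$ has stabilizer $G_{\underline\pi}$.*
3. *If $h<\infty$, the subgroup $H=\{g\mid g\ell-\ell\in V_0\}$ equals $G$ if and only if $h\le m_\pi$.*

*Proof.* We have $\varphi^{n+1}(u)=\varphi^n(u)\,\varphi^n(f(u)/u)$ and $\varphi^{n+1}(u_g)=\varphi^n(u_g)\,\varphi^n(w_g)$. By (2.1), both $\varphi^n(f(u)/u)$ and $\varphi^n(w_g)$ tend to $a_1$. This gives (1). It also gives (2), because the tails of the resulting infinite products converge to units.

By (2), $g\in H$ if and only if $(g-1)f^{(n)}(u)\in\mathrm{Fil}^hB_{\mathrm{dR}}$ for large $n$. Expand $f^{(n)}(u)$ in powers of the uniformizer $u-\pi$ of $B^+_{\mathrm{dR}}$, with coefficients in $K$. If $h\le m_\pi$, the condition holds for every $g$. If $h>m_\pi$, it forces $g$ to fix the non-zero class of $(u-\pi)^{m_\pi}$ in $C(m_\pi)$. But $C(m_\pi)^G=0$ by Tate's theorem. ∎

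## 3 Lattices in crystalline representations

### 3.1 $(\varphi,\hat G)$-modules

We recall the definitions of [Oz3]. Let $\hat G$ be the Galois group of the Galois closure of $K_{\underline\pi}/K$. The ring $\mathfrak S[\![u^{ep}/p]\!]\subset A_{\mathrm{cris}}$ is $p$-adically complete and $\varphi$-stable, and $\varphi(E)/p$ is a unit in it. Put $\mathfrak O_\alpha=\mathfrak S[\![u^{ep}/p]\!][1/p]$.

Fix any ring $\mathcal R_{K_0}$ with $\mathfrak O_\alpha\subset\mathcal R_{K_0}\subset B^+_{\mathrm{cris}}$ that is stable under $\varphi$ and $G$, and on which $G$ acts through $\hat G$. Set $\widehat{\mathcal R}=\mathcal R_{K_0}\cap W(R)$.

A *$(\varphi,\hat G)$-module of height $r$* is a Kisin module $\mathfrak M$ of height $r$ with a continuous semilinear $\hat G$-action on $\widehat{\mathcal R}\otimes_{\varphi}\mathfrak M$. The action must commute with $\varphi$, and $G_{\underline\pi}$ must fix $1\otimes\mathfrak M$. We extend the action to $W(R)\otimes_\varphi\mathfrak M$, and transport it to $W(R)\otimes\mathfrak M$ through the bijection $\varphi\otimes1$. By (K2),
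$$\hat T(\mathfrak M):=\mathrm{Hom}_{\widehat{\mathcal R},\varphi}(\widehat{\mathcal R}\otimes_\varphi\mathfrak M,W(R))=L(\mathfrak M)^\vee .$$

The full subcategory $\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$ is defined by the condition
$$(g-1)(1\otimes\mathfrak M)\subset\varphi(u_g)B^+_{\mathrm{cris}}\otimes_\varphi\mathfrak M\qquad(g\in G).\tag{3.1}$$
In the variant ${}'\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$, the element $\varphi(u_g)$ is replaced by some $\beta_g\in B^+_{\mathrm{cris}}$ with $\varphi^n(\beta_g)/p^{nr}\to0$.

Given a basis of $\mathfrak M$, of rank $d$, let $\mathbf e$ be the induced basis of $\varphi^*\mathfrak M$. Write $\varphi(\mathbf e)=\mathbf eF$ and $g(\mathbf e)=\mathbf eX_g$. For $\mathfrak M$ of height $r$ we have
$$F\in M_d(\mathfrak S)\cap GL_d(\mathfrak O_\alpha),\qquad X_g\,g(F)=F\,\varphi(X_g).\tag{3.2}$$

### 3.2 Main results

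**Theorem 3.1.** *Let $f$, $(\pi_n)$ and $r$ be arbitrary.*

1. *The functor $\hat T\colon\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}\to\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$ is an anti-equivalence.*
2. *For $\mathfrak M$ in this category and $g\in G_N\smallsetminus G_{N+1}$, the inclusion $(g-1)\mathfrak M\subset J\otimes_{\mathfrak S}\mathfrak M$ holds both for $J=\alpha_gW(R)$ and for $J=W(\mathfrak a_N)$.*
3. *If $v_p(a_1)>r$, then ${}'\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}=\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$. Otherwise ${}'\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$ has no non-zero object.*

The proof occupies the rest of this section. Full faithfulness is part (3) of the following lemma, which applies because $\varphi(u_g)\in\xi W(R)$.

**Lemma 3.2.** *Let $\mathfrak M$ be a Kisin module with a continuous semilinear $G$-action on $W(R)\otimes_\varphi\mathfrak M$ commuting with $\varphi$. Suppose that $X_g=1$ for $g\in G_{\underline\pi}$ and $X_g\equiv1\bmod\xi$ for all $g$. Put $V=L(\mathfrak M)[1/p]$.*

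1. *$V$ is de Rham, and $\Xi(\mathfrak M)=B^+_{\mathrm{dR}}\otimes_K(B_{\mathrm{dR}}\otimes V)^G$.*
2. *$\mathfrak M$ is of height $r$ if and only if $V^\vee$ has weights in $[0,r]$.*
3. *For two such modules, every $G$-map $L(\mathfrak M)\to L(\mathfrak M')$ comes from a unique morphism $\mathfrak M\to\mathfrak M'$ compatible with $\varphi$ and $G$.*

*Proof.* Write $\Xi=\Xi(\mathfrak M)$. We have $t^i\Xi/t^{i+1}\Xi\simeq C(i)^d$. For $i\ge1$, Tate's theorem gives $H^0(G,C(i))=H^1(G,C(i))=0$. So the invariant basis of $\Xi/t\Xi$ lifts to an invariant basis of $\Xi$. This proves (1).

As $\mathfrak t$ is a unit in $B^+_{\mathrm{dR}}$, (K1) shows that $\mathfrak M$ spans $B^+_{\mathrm{dR}}\otimes V$, while $\varphi(\mathfrak M)$ spans $\Xi$. By (1), the matrix of $\varphi$ on $\mathfrak M$ therefore has elementary divisors $t^{r_1},\dots,t^{r_d}$ over $B^+_{\mathrm{dR}}$, where the $r_i$ are the weights of $V^\vee$. Since $\mathfrak S[1/E]\cap B^+_{\mathrm{dR}}=\mathfrak S$, we get (2).

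A $G$-map respects the lattices $\Xi$ by (1). So its matrix in bases of $\mathfrak M$ and $\mathfrak M'$ has entries in $W(R)$, by (K3). The entries also lie in $\mathcal O_{\mathcal E}$, because the map is $G_{\underline\pi}$-equivariant. Hence they lie in $\mathfrak S$. ∎

### 3.3 Essential image of $\hat T$

**Proposition 3.3.** *If $\mathfrak M\in\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$, then $V=L(\mathfrak M)[1/p]$ is crystalline.*

*Proof.* Write $B^+_{\mathrm{st}}=B^+_{\mathrm{cris}}[\omega]$, where $\omega=\log([\underline p]/p)\in B^+_{\mathrm{dR}}$. Then $\varphi(\omega)=p\omega$, and the monodromy operator is $-d/d\omega$. Extend $\nu$ to a map $B^+_{\mathrm{st}}\to\breve K_0[\omega]$. Limits of polynomials of bounded degree in $\omega$ are taken coefficientwise.

**Step 1: the period matrix.** By Lemma 3.2 and the $p$-adic monodromy theorem [Be], there is an open normal subgroup $I'\subset I$ such that $D=(B_{\mathrm{st}}\otimes V)^{I'}$ has dimension $d$ over $\breve K_0=B_{\mathrm{st}}^{I'}$. Write a basis of $D$ as $\mathbf eY$ with $Y\in GL_d(B_{\mathrm{st}})$. Let $F_0$ and $N_0$ be the matrices of Frobenius and monodromy in this basis. Then
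$$Y=Y_0\exp(-\omega N_0),\qquad F\varphi(Y)=YF_0,\qquad F\varphi(Y_0)=Y_0F_0,$$
with $Y_0\in GL_d(B_{\mathrm{cris}})$.

Both $\mathbf e$ and $\mathbf eY$ are bases of $\Xi(\mathfrak M)$, so $Y_0\in GL_d(B^+_{\mathrm{dR}})$. As $F\in GL_d(B^+_{\mathrm{cris}})$, the last equation gives $\varphi^n(Y_0)\in GL_d(B^+_{\mathrm{dR}})$ for all $n\ge0$. By [Fo, Théorème 5.3.7], if $x\in B_{\mathrm{cris}}$ and $\varphi^n(x)\in B^+_{\mathrm{dR}}$ for all $n\ge0$, then $\varphi^2(x)\in B^+_{\mathrm{cris}}$. So $\varphi^2(Y_0)$ lies in $GL_d(B^+_{\mathrm{cris}})$, and by the same equation so does $Y_0$.

After changing the basis of $D$, we may assume $\nu(Y_0)=1$. Then $F_0=\nu(F)\equiv F\bmod u$, and hence
$$F_0\varphi(Y)F_0^{-1}-Y\in uM_d(B^+_{\mathrm{st}}).\tag{3.3}$$
For $g\in I'$ we have $X_gg(Y)=Y$. Since $u_g$ divides $\varphi(u_g)$, condition (3.1) gives
$$g(Y)-Y\in u_gM_d(B^+_{\mathrm{st}}).\tag{3.4}$$

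**Step 2: $N_0=0$.** Suppose not. Give $M_d(\breve K_0)$ the Frobenius $Z\mapsto F_0\varphi(Z)F_0^{-1}$, which sends $N_0$ to $p^{-1}N_0$. Isocrystals over $\bar k$ are semisimple. So there is a linear form $\sigma$ with
$$\sigma(N_0)=-1,\qquad\sigma(F_0\varphi(Z)F_0^{-1})=p^{-1}\varphi(\sigma(Z)).$$
Put $y=\sigma(Y)\in B^+_{\mathrm{st}}$. The coefficient of $\omega$ in $\nu(y)$ is $1$. By (3.3) and (3.4),
$$\varphi(y)/p-y=ub,\qquad(g-1)y=u_gb_g\quad(g\in I')$$
for some $b,b_g\in B^+_{\mathrm{st}}$.

Replacing $y$ by $y+cu$ with $c\in\breve K_0$ preserves these properties, and adds $(a_1/p)\varphi(c)-c$ to the constant term of $\nu(b)$. This expression takes every value in $\breve K_0$, so we may assume that the constant term is zero. Then $\varphi^n(b)\to0$ by (2.1). The sequence $\varphi^n(u)/p^n$ is bounded by Lemma 2.3. Hence
$$z=\lim_n\varphi^n(y)/p^n$$
exists. It satisfies $\varphi(z)=pz$, the coefficient of $\omega$ in $\nu(z)$ is $1$, and
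$$(g-1)z=\lim_n\varphi^n(u_g)\varphi^n(b_g)/p^n\qquad(g\in I').$$

If $h>1$, this limit is $0$. Then $z\in\breve K_0$, a contradiction.

If $h=1$, put $\ell'=\ell/\epsilon$. For $g\in I'$, Lemma 2.3 gives $\varphi^n(u_g/\epsilon)/p^n\to(g-1)\ell'\in\mathbb Q_pt$. By (2.1), $\varphi^n(\epsilon b_g)$ is the sum of a bounded sequence in $\breve K_0$ and a null sequence. So $(g-1)z\in\breve K_0\cdot(g-1)\ell'$. Since $\varphi$ multiplies both elements by $p$,
$$(g-1)z\in\mathbb Q_p\cdot(g-1)\ell'\subset\mathbb Q_pt .$$

Let $I''\subset I'$ be the kernel of the cyclotomic character. On $I''$, the cocycles $(g-1)z$ and $(g-1)\ell'$ are continuous homomorphisms to $\mathbb Q_pt$, and the first vanishes on the kernel of the second. So $I''$ fixes $z-a\ell'$ for some $a\in\mathbb Q_p$. As $H^1(I'/I'',\mathbb Q_p(1))=0$, there is $a'\in\mathbb Q_p$ with $z-a\ell'-a't\in B_{\mathrm{st}}^{I'}=\breve K_0$. Applying $\nu$ again gives a contradiction.

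**Step 3: inertia acts trivially on $D$.** Now $Y=Y_0$. For $g\in I$, the matrix of $g$ on $D$ is $Y^{-1}X_gg(Y)\in GL_d(\breve K_0)$. It equals its image under $\nu$, which is $1$ by (3.1). Hence $V|_I$ is crystalline, and so is $V$. ∎

Together with Lemma 3.2 (2), this shows that $\hat T$ takes values in $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$.

### 3.4 Essential surjectivity of $\hat T$

Let $T\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$. By [BS2, Theorem 5.6], there is an $F$-crystal $\mathcal M$ of vector bundles on the absolute prismatic site of $\mathcal O_K$ such that
$$\big(W(\mathrm{Fr}R)\otimes\mathcal M(W(R))\big)^{\varphi=1}\simeq T^\vee$$
as representations of $G$. For every $f$, the pair $(\mathfrak S,(E))$ is a bounded prism, because $\delta(E)\equiv\delta(E(0))\bmod u$ is a unit.

Put $\mathfrak M=\mathcal M(\mathfrak S)$. The group $G$ acts on $W(R)\otimes\mathfrak M=\mathcal M(W(R))$, and $G_{\underline\pi}$ fixes $\mathfrak M$. The action is continuous, since it is induced by that on $W(\mathrm{Fr}R)\otimes T^\vee$.

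**Lemma 3.4.** *This module satisfies the inclusions in Theorem 3.1 (2).*

*Proof.* By Proposition 2.2, $J$ is a $\delta$-ideal containing $u_g/E$. So
$$B=\{(x,y)\in W(R)^2\mid x-y\in J\}$$
is a $\delta$-ring. As a module over the diagonal, it is $W(R)\oplus J$.

We claim that $(B,EB)$ is a bounded prism. For this, $J$ must be derived $(p,E)$-complete and $J/EJ$ must have bounded $p$-power torsion. Both are clear if $J$ is principal. If $J=W(\mathfrak a_N)$, then $W(R)/J=W(R/\mathfrak a_N)$ is derived $p$-complete and killed by some $[y]\ne0$. It is therefore derived $(p,E)$-complete, and so is $J$. The $p$-power torsion of $J/EJ$ is $(W(R)/J)[E]$. This is killed by the ideal $(E,[y])$, which contains a power of $p$. The claim follows.

Consider the maps $i_1(x)=(x,x)$ and $i_2(x)=(x,gx)$ from $\mathfrak S$ to $B$. They agree modulo $EB$, because $gx-x\in u_gW(R)\subset EJ$. So they are morphisms to the same object of the site, and the projections $B\to W(R)$ are morphisms too.

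For $x\in\mathfrak M$, the element $i_2(x)-i_1(x)$ of $\mathcal M(B)=B\otimes_{i_1}\mathfrak M$ has first projection $0$ and second projection $gx-x$. Hence $gx-x\in J\otimes\mathfrak M$. ∎

The elements $\varphi(\alpha_g)$ and $\varphi(u_g)$ differ by the unit $\xi_1\cdots\xi_{N+1}$ of $B^+_{\mathrm{cris}}$. Thus (3.1) holds, and $\mathfrak M$ is of height $r$ by Lemma 3.2. It remains to descend the action to $\widehat{\mathcal R}$.

**Lemma 3.5.** *There is $Y\in GL_d(\mathfrak O_\alpha)$ with $X_g=Yg(Y)^{-1}$ for all $g\in G$.*

*Proof.* Let $S\subset A_{\mathrm{cris}}$ be the $p$-adic completion of $\mathfrak S[u^{ei}/i!\,;\,i\ge1]$. Both $(S,(p))$ and $(A_{\mathrm{cris}},(p))$ are prisms [BS1, Corollary 2.39]. Choose $m$ with $p^m\ge ep$, and regard them as objects of the site through $\varphi^m\colon\mathfrak S\to S$.

Since $\varphi^m(u)\in pS$, the map $x(u)\mapsto\varphi^m(x(0))$ is a second morphism $\mathfrak S\to S$ of the site. Its composite with $S\to A_{\mathrm{cris}}$ is $G$-invariant. Base change along it therefore gives a basis of $\mathcal M(S)=S\otimes_{\varphi^m}\mathfrak M$ that is $G$-invariant in $\mathcal M(A_{\mathrm{cris}})$. In other words, $\varphi^{m-1}(X_g)=Y'g(Y')^{-1}$ for some $Y'\in GL_d(S)$.

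We have $\varphi(S)\subset\mathfrak S[\![u^{ep}/p]\!]$, because $\varphi(u^{ei}/i!)=(p^i/i!)(f(u)^e/p)^i$. By (3.2), the matrix $Y=F\varphi(F)\cdots\varphi^{m-1}(F)\varphi(Y')$ has the required property. ∎

*End of the proof of Theorem 3.1.* By Lemma 3.5, $X_g\in GL_d(\widehat{\mathcal R})$. The kernel of $G\to\hat G$ lies in $G_{\underline\pi}$, so it acts trivially on $\widehat{\mathcal R}\otimes_\varphi\mathfrak M$. Thus $\mathfrak M$ is an object of $\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$ with $\hat T(\mathfrak M)\simeq T$. This proves (1), and Lemma 3.4 then gives (2).

For (3), suppose first that $h>r$. Lemma 2.3 (1) gives $\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}\subset{}'\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$. For an object of the latter category, $X_g=Yg(Y)^{-1}$ with $Y\in GL_d(\mathfrak O_\alpha)$. This is [Oz3, Lemmas 3.10 and 3.15], which use only $h>r$. So its representation is crystalline. Also $X_g\equiv1\bmod\xi$, since $\theta(Y)$ has entries in $K$. By Lemma 3.2, the object is isomorphic to one constructed above.

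Suppose that $h\le r$ and that ${}'\mathrm{Mod}^{r,\hat G,\mathrm{cris}}_{\mathfrak S}$ has a non-zero object. Applying the defining condition to a basis vector $x$ and to $ux$ gives $\varphi(u_g)\in\beta_gB^+_{\mathrm{cris}}$. Hence $\varphi^n(u_g)/p^{nr}\to0$. For $g\notin G_{\underline\pi}$, this contradicts $\varphi^n(u_g)/a_1^n\to g\ell-\ell\ne0$. ∎

## 4 Torsion representations and full faithfulness theorems

### 4.1 Statements

**Theorem 4.1.** *Let $n\ge1$ and $s\ge0$. If*
$$er<p^{\max\{0,\,s-n+1\}}(e+j_0-1),\tag{4.1}$$
*then every $G_{\underline\pi}$-homomorphism between objects of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ killed by $p^n$ is $G_s$-equivariant. The converse holds if $s=0$, if $n=1$, or if $j_0=1$.*

**Theorem 4.2.** *Let $\psi$ range over all $G_{\underline\pi}$-homomorphisms between objects of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$. The following are equivalent.*

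- (a) *There is an $s$ such that every $\psi$ is $G_s$-equivariant.*
- (b) *There is a $c$ such that every $p^c\psi$ is $G$-equivariant.*
- (c) $v_p(a_1)>\min\{r,m_\pi\}$.

**Corollary 4.3.** *Let $f=u^p$ and $r\ge1$, and let $m\ge0$ be the least integer with $e(r-1)<p^m(p-1)$. Then the least $s$ in (a) satisfies*
$$\Big\lfloor\frac{r-1}{p-1}\Big\rfloor\le s\le rm .$$

### 4.2 Some remarks

When $n\ge2$, $j_0>1$ and full faithfulness fails, we do not determine the least possible $s$ in Theorem 4.1. It is not a function of $p,e,j_0,r,n$ alone. To see this, take $K=\mathbb Q_p(\pi)$ with $\pi^{p-1}=-p$, and $r=2$. Both $u^p$ and $u^p+p^2u$ have $j_0=p$. By Theorem 4.2, the least $s$ is bounded in $n$ for the first polynomial. It is unbounded for the second, whose derivative vanishes at $\pi$.

The category $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ is closed under direct sums and subquotients. Membership can be tested after a finite unramified extension $K'/K$. Indeed, $T$ is a quotient of $\mathrm{Ind}_{G_{K'}}^G(T|_{G_{K'}})$, and this induction preserves crystallinity and weights.

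### 4.3 Equivariance of homomorphisms

The next lemma is a variant of the comparison estimate of [Li1, Theorem 3.2.2].

**Lemma 4.4.** *Let $\gamma\in W(R)\smallsetminus pW(R)$, and let $\mathfrak b\subset\gamma W_n(R)$ be an ideal with $\xi^r\mathfrak b\subset\varphi(\mathfrak b)$. If $\mathfrak t^r\notin(\gamma,p^{c+1})$, then $p^c\mathfrak b=0$. In particular, $\mathfrak b=0$ if $v_R(\bar\gamma)>r/(p-1)$.*

*Proof.* Suppose $p^c\mathfrak b\ne0$. Let $i$ be maximal with $\mathfrak b\subset p^iW_n(R)$, and identify $p^iW_n(R)$ with $W_{n-i}(R)$. The hypotheses persist, because $\gamma$ is a non-zero-divisor modulo $p^i$. So we may assume $i=0$ and $n\ge c+1$.

Then $\mathfrak b$ contains a unit of $W_n(\mathrm{Fr}R)$, and hence some $[y]$ with $y\ne0$. For every $m$ we have
$$(\xi_{-1}\cdots\xi_{-m})^r\varphi^{-m}(\mathfrak b)\subset\mathfrak b,$$
and $\xi_{-1}\cdots\xi_{-m}$ divides $\mathfrak t$. So $[y^{1/p^m}]\,\mathfrak t^r/\gamma\in W_n(R)$ for all $m$. Letting $m\to\infty$ shows that the coordinates of $\mathfrak t^r/\gamma\in W_n(\mathrm{Fr}R)$ lie in $R$. Thus $\mathfrak t^r\in(\gamma,p^n)$, a contradiction. ∎

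**Proposition 4.5.** *Let $\psi$ be a $G_{\underline\pi}$-homomorphism between objects of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ killed by $p^n$, and let $g\in G_N\smallsetminus G_{N+1}$.*

1. *If $\mathfrak t^r\notin(\alpha_g,p^{c+1})$, then $p^c\psi$ commutes with $g$.*
2. *If $er<p^{N-n+1}\kappa$, then $\psi$ commutes with $g$.*

*Proof.* Passing to Pontryagin duals, regard $\psi$ as a map $L\to L'$. Each of $L$ and $L'$ is a quotient of the dual of an object of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$. Let $\mathfrak M\subset M(L)$ and $\mathfrak M'\subset M(L')$ be the images of the corresponding Kisin modules. They satisfy the height $r$ condition, and they give $M(L)$ and $M(L')$ after inverting $u$. By Theorem 3.1 (2) and (K2),
$$(g-1)\mathfrak M\subset J\,(W(R)\otimes L),\qquad(g-1)\mathfrak M'\subset J\,(W(R)\otimes L')$$
for $J=\alpha_gW(R)$ and for $J=W(\mathfrak a_N)$.

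Put $\mathfrak N=\mathfrak M\cap\psi^{-1}(\mathfrak M')$, so that $\mathfrak N[1/u]=M(L)$. We identify $\mathfrak N$ with the kernel of $(\psi,-1)\colon\mathfrak M\oplus\mathfrak M'\to M(L')$. For $x$ in this kernel, $E^rx$ is the image of some $y\in\varphi^*(\mathfrak M\oplus\mathfrak M')$. Since $M(L')$ is étale, $y$ maps to zero in $\varphi^*M(L')$. Since $\varphi\colon\mathfrak S\to\mathfrak S$ is flat, $y\in\varphi^*\mathfrak N$. Thus
$$E^r\mathfrak N\subset\mathfrak S\varphi(\mathfrak N).\tag{4.2}$$

The map $\Delta=g\psi-\psi g$ from $W(\mathrm{Fr}R)\otimes L$ to $W(\mathrm{Fr}R)\otimes L'$ is $g$-semilinear and commutes with $\varphi$. For $x\in\mathfrak N$,
$$\Delta(x)=(g-1)\psi(x)-\psi((g-1)x)\in J\,(W(R)\otimes L').$$
Given a linear form $\sigma\colon L'\to\mathbb Z/p^n$, let $\mathfrak b\subset JW_n(R)$ be the ideal generated by $\sigma\Delta(\mathfrak N)$. As $g(E)$ generates $\xi W(R)$, (4.2) gives $\xi^r\mathfrak b\subset\varphi(\mathfrak b)$.

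For (1), Lemma 4.4 with $\gamma=\alpha_g$ gives $p^c\mathfrak b=0$ for every $\sigma$. Since $\mathfrak N$ spans $W(\mathrm{Fr}R)\otimes L$, we get $p^c\Delta=0$.

For (2), use the formula $(x_0,x_1,\dots)=\sum p^i[x_i^{1/p^i}]$. It shows that $W(\mathfrak a_N)\subset([y],p^n)$, where $v_R(y)=p^{N-n+1}\lambda>r/(p-1)$. Lemma 4.4 with $\gamma=[y]$ gives $\Delta=0$. ∎

**Lemma 4.6.** *Let $\psi\colon T\to T'$ be a $G_{\underline\pi}$-homomorphism between objects of $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ such that $p^c\psi$ is $G$-equivariant. Then $\psi$ has the same stabilizer in $G$ as some homomorphism between objects killed by $p^c$.*

*Proof.* Replace $T$ by a lattice $\Lambda\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$ surjecting onto it. The module
$$\Sigma=\{(x,y)\in\Lambda\oplus T'\mid p^cy=p^c\psi(x)\}$$
is $G$-stable, and $\Sigma/p^c\Sigma$ lies in $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$. Define $\psi'\colon\Lambda/p^c\Lambda\to\Sigma/p^c\Sigma$ by $x\mapsto(x,\psi(x))$. Then
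$$g\psi'(x)-\psi'(gx)=(0,\,g\psi(x)-\psi(gx)).$$
Since $p^c\Sigma$ lies in the graph of $\psi$, it meets $0\oplus T'$ trivially. So $\psi$ and $\psi'$ have the same stabilizer. ∎

### 4.4 Construction of torsion crystalline representations

**Lemma 4.7.** *Let $Z$ be a free $\mathbb Z_p$-representation of $G$ such that $Z(-1)_I$ is finite. Then every class in $H^2(K,Z)$ vanishes over some finite unramified extension.*

*Proof.* We use three standard facts [Se]. We have $\mathrm{cd}_p\,G\le2$ and $\mathrm{cd}_p\,I\le1$. For a finite extension $K'/K$ with residue field $k'$, we have $\mathrm{Br}(K')[p^m]=H^1(k',\mathbb Z/p^m)$.

Let $p^c$ kill $Z(-1)_I$. Take $K'/K$ finite Galois, containing $\mu_{p^m}$ and trivializing $Z/p^m$. Since $H^2(K,-)$ is right exact on finite $p$-primary modules, the corestriction
$$\mathrm{Br}(K')[p^m]\otimes Z(-1)=H^2(K',Z/p^m)\longrightarrow H^2(K,Z/p^m)$$
is surjective. It factors through the $I$-coinvariants, and $I$ acts trivially on $\mathrm{Br}(K')[p^m]$. So $p^c$ kills $H^2(K,Z/p^m)$. By right exactness, $H^2(K,Z/p^m)\to H^2(K,Z/p^c)$ is bijective for $m\ge c$.

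The image of $H^1(K,Z/p^{n+m})$ in $H^1(K,Z/p^n)$ is the kernel of the boundary map to $H^2(K,Z/p^m)$. It is therefore independent of $m\ge c$. So the Mittag-Leffler condition holds, and
$$H^2(K,Z)=\varprojlim_m H^2(K,Z/p^m)=H^2(K,Z/p^c).$$
The same holds over every finite unramified extension. We conclude because $H^2(I,Z/p^c)=0$. ∎

Let $\mathcal N$ be a nilpotent associative algebra with $G$-action, and $\Lambda$ an equivariant $\mathcal N$-module. For a continuous cocycle $\tau\colon G\to1+\mathcal N$, we write $\Lambda_\tau$ for $\Lambda$ with the action $x\mapsto\tau(g)g(x)$.

**Proposition 4.8.** *Let $\mathcal N=\bigoplus_{i=1}^d\mathcal N_i$ be a graded non-unital $\mathbb Z_p$-algebra with $G$-action. Assume that it is a crystalline lattice with weights $\ge1$ and slopes $>1$. Let $\Lambda\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathbb Z_p}(G)$ be an equivariant $\mathcal N$-module. Let $\bar\Lambda$ be a finite equivariant quotient on which $\mathcal N$ acts through a finite graded equivariant quotient $\mathfrak n$. Then $\bar\Lambda_\tau\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$ for every cocycle $\tau\colon G\to1+\mathfrak n$.*

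*Proof.* Let $\mathcal K=\bigoplus\mathcal K_i$ be the kernel of $\mathcal N\to\mathfrak n$. The group $1+\mathcal N/\mathcal K_{>i}$ is a central extension of $1+\mathcal N/\mathcal K_{>i-1}$ by $\mathcal K_i$. So the successive obstructions to lifting $\tau$ lie in the groups $H^2(K,\mathcal K_i)$. The slope $1$ does not occur in $\mathcal K_i$, so $\mathcal K_i(-1)_I$ is finite. By Lemma 4.7, after a finite unramified extension, $\tau$ lifts to a cocycle with values in $1+\mathcal N$. We still call it $\tau$.

It suffices to show that $\Lambda_\tau$ is crystalline. Its weights are then those of $\Lambda$, since twisting does not change the graded pieces of the filtration by the submodules $\mathcal N^i\Lambda[1/p]$.

Put $\mathcal A=\mathbb Q_p\oplus\mathcal N[1/p]$. Then $\mathcal A_\tau$ is an extension of $\mathbb Q_p$ by a successive extension of the $\mathcal N_i[1/p]$. These have weights $\ge1$. By Tate's theorem, $1\in\mathbb Q_p$ therefore lifts to an invariant element $x\in B^+_{\mathrm{dR}}\otimes\mathcal A_\tau$. Left multiplication by $x$ is an equivariant isomorphism $B_{\mathrm{dR}}\otimes\mathcal A\simeq B_{\mathrm{dR}}\otimes\mathcal A_\tau$. So $\mathcal A_\tau$ is de Rham, and hence potentially semi-stable [Be].

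In $D_{\mathrm{pst}}(\mathcal A_\tau)$, the element $1$ has a unique lift $x'$ of slope $0$. It is $G$-invariant by uniqueness. Monodromy kills it, because the slope $1$ does not occur. So $x'\in(B_{\mathrm{cris}}\otimes\mathcal A_\tau)^G$, and multiplication by $x'$ is an equivariant isomorphism $B_{\mathrm{cris}}\otimes\Lambda\simeq B_{\mathrm{cris}}\otimes\Lambda_\tau$. ∎

Let $\eta\colon I\to\mathbb F_p^\times$ be the character $g\mapsto g(\pi^{1/(p-1)})/\pi^{1/(p-1)}$. If $x\in\overline K$ and $v_p(x)=a/(ep^n(p-1))$ with $a\in\mathbb Z$, then
$$gx/x\equiv\eta(g)^a\qquad(g\in I)\tag{4.3}$$
modulo the maximal ideal. This is seen by taking $p^n$-th powers.

**Proposition 4.9.** *Assume $j_0>1$. Let $T$ be an $\mathbb F_p$-representation of $G$ with an $I$-stable flag $T=T_0\supset\dots\supset T_{d+1}=0$ such that $T_i/T_{i+1}\simeq\mathbb F_p(\eta^{i\kappa})$. If $d\kappa\le er$, then $T\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$.*

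*Proof.* **Step 1: a formal group.** Specializing Araki's generators [Ra, Appendix A2.2] gives a one-dimensional formal group $\mathcal F$ over $\mathcal O_K$ with
$$[p](X)=pX+_{\mathcal F}\pi^{e-1}X^p+_{\mathcal F}\pi^{e-2}X^{p^2}+_{\mathcal F}\cdots+_{\mathcal F}X^{p^e}.$$
It has height $e$. Its Tate module $U$ is crystalline of rank $e$, with weights $1,0,\dots,0$ and all slopes equal to $1/e$.

The Newton polygon of $[p](X)$ has vertices $(p^i,1-i/e)$ for $0\le i\le e$. So for $1\le i\le e$, the $p$-torsion points of valuation at least $1/(ep^{i-1}(p-1))$ form a subgroup of order $p^i$. By (4.3), $I$ acts on the successive quotients through $\eta$. We obtain $G$-stable lattices
$$U=U_0\supset U_1\supset\dots\supset U_e=pU,\qquad (U_b/U_{b+1})|_I\simeq\mathbb F_p(\eta).$$
After a finite unramified extension, $G$ and $I$ have the same image in $\mathrm{Aut}(T\oplus U/pU)$. Then $\eta$ extends to $G$, and the above descriptions of $T$ and $U/pU$ hold for $G$.

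**Step 2: lifts of the powers of $\eta$.** For $m=ae+b$ with $0\le b<e$, put
$$A_m=(\det U)^{\otimes a}\otimes{\textstyle\bigwedge^b}U,\qquad\bar A_m=\det(U/pU)^{\otimes a}\otimes\det(U/U_b)\simeq\mathbb F_p(\eta^m).$$
The lattice $A_m$ has weights in $[0,\lceil m/e\rceil]$ and surjects onto $\bar A_m$.

The exterior product $U_b\otimes A_m\to A_{m+1}$ induces an isomorphism $(U_b/U_{b+1})\otimes\bar A_m\simeq\bar A_{m+1}$. We also have $\det U\otimes A_m=A_{m+e}$. Compose the latter map with $j_0-1$ maps of the former kind. This gives equivariant maps
$$Z_i\otimes A_{i\kappa}\to A_{(i+1)\kappa}$$
that induce surjections $Z_i\to\mathrm{Hom}(\bar A_{i\kappa},\bar A_{(i+1)\kappa})$. Here $Z_i$ is a lattice in $(\det U\otimes U^{\otimes(j_0-1)})[1/p]$. So it has weights $\ge1$ and slope $\kappa/e>1$.

**Step 3: twisting.** Put
$$\Lambda=\bigoplus_{i=0}^dA_{i\kappa},\qquad\bar\Lambda=\bigoplus_{i=0}^d\bar A_{i\kappa},\qquad\mathcal N=\bigoplus_{0\le i<j\le d}Z_{j-1}\otimes\dots\otimes Z_i .$$
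Grade $\mathcal N$ by $j-i$. Define the product to be concatenation when the indices match, and zero otherwise. By Step 2, $\mathcal N$ acts on $\Lambda$ and on $\bar\Lambda$. Its image $\mathfrak n$ in $\mathrm{End}(\bar\Lambda)$ consists of all endomorphisms that strictly raise the index $i$.

A basis adapted to the flag identifies $T$ with $\bar\Lambda_\tau$ for a cocycle $\tau\colon G\to1+\mathfrak n$. Since $d\kappa\le er$, the weights of $\Lambda$ lie in $[0,r]$. So Proposition 4.8 applies. ∎

Let $\Omega_n$ be the set of roots of $f^{(n)}(u)-\pi$. This polynomial is Eisenstein, so $I$ acts transitively on $\Omega_n$. Let $\mathcal C_n$ be the space of functions $\Omega_n\to\mathbb F_p$.

**Lemma 4.10.** *There is an $I$-stable flag $0=Q_{-1}\subset Q_0\subset\dots\subset Q_{p^n-1}=\mathcal C_n$ with $Q_i/Q_{i-1}\simeq\mathbb F_p(\eta^{-i\kappa})$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. By Lemma 2.1, the reduction of $(x-\pi_n)/\rho_n$ identifies the fibre of $\Omega_n\to\Omega_{n-1}$ over $\pi_{n-1}$ with $\mathbb F_p$. The group $I\cap G_{n-1}$ acts on this fibre by affine maps. By (4.3), their linear part is $\eta^{ep^n+j_0-1}=\eta^\kappa$.

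Filter the functions on $\mathbb F_p$ by degree, and induce to $I$. This filters $\mathcal C_n$ with successive quotients $\mathcal C_{n-1}(\eta^{-a\kappa})$ for $a=0,\dots,p-1$. Now refine by the flag of $\mathcal C_{n-1}$. The character in position $ap^{n-1}+i$ is $\eta^{-(a+i)\kappa}$. This is the required one, since $\eta^{p-1}=1$. ∎

### 4.5 Proofs of the theorems

*Proof of Theorem 4.1.* If $er<\kappa$, then $v_R(\bar\alpha_g)=\lambda>r/(p-1)$ for all $g\notin G_{\underline\pi}$. So Proposition 4.5 (1) applies with $c=0$. If $er<p^{s-n+1}\kappa$, then Proposition 4.5 (2) applies to every $g\in G_s\smallsetminus G_{\underline\pi}$. This proves sufficiency.

Now assume that (4.1) fails. It is enough to find an object $T$, killed by $p^n$, with a vector fixed by $G_{\underline\pi}$ but not by $G_s$. Such a vector defines a map $\mathbb Z/p^n\to T$ that is not $G_s$-equivariant. The case $s=0$ follows from the case $n=1$, so two cases remain.

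**The case $j_0>1$ and $n=1$.** Here $p^s\kappa\le er$. Take the subspace $Q=Q_{p^s}\subset\mathcal C_{s+1}$ of Lemma 4.10, which has dimension $p^s+1$. It is stable under $G_{K'}$ for some finite unramified extension $K'/K$. By Proposition 4.9, $Q^\vee\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G_{K'})$.

The space $\tilde Q=\sum_{g\in G}gQ$ is a quotient of $\mathrm{Ind}_{G_{K'}}^GQ$. So $T=\tilde Q^\vee$ lies in $\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$. Evaluation at $\pi_{s+1}$ is a vector of $T$ fixed by $G_{s+1}$.

If $G_s$ fixed this vector, every function in $\tilde Q$ would be constant on the fibre of $\Omega_{s+1}\to\Omega_s$ over $\pi_s$. By $G$-stability, the same would hold for every fibre. This would give $\dim\tilde Q\le p^s$, which is false.

**The case $j_0=1$.** Here $r\ge p^a$, where $a=\max\{0,s-n+1\}$. Since $v_p(a_1)=1$, the polynomial $f$ is the endomorphism $[a_1]$ of a Lubin–Tate group $\mathcal F$ over $\mathbb Z_p$. So $\Omega=\varprojlim\Omega_i$ is a torsor under the Tate module of $\mathcal F$. Identify $\Omega$ with $\mathbb Z_p$, with $(\pi_i)$ as origin. Then $G$ acts transitively by affine maps, and $G_s\cdot0=p^s\mathbb Z_p$.

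The point $\pi$ of $\mathcal F$ defines a $p$-divisible group over $\mathcal O_K$, an extension of $\mathbb Q_p/\mathbb Z_p$ by $\mathcal F[p^\infty]$. Its rational Tate module is dual to the space of affine functions $\Omega\to\mathbb Q_p$.

Let $Q$ be the lattice of $\mathbb Z_p$-valued polynomial functions of degree at most $p^a$ on $\Omega$. Taking symmetric powers shows that $Q^\vee$ is crystalline with weights in $[0,p^a]$. Evaluation at $0$ is a vector of $T=Q^\vee/p^n$ fixed by $G_{\underline\pi}$. It is not fixed by $G_s$, because $\binom X{p^a}$ vanishes at $0$ and has valuation $s-a<n$ at $X=p^s$. ∎

*Proof of Theorem 4.2.* (b)⇒(a) follows from Lemma 4.6 and Theorem 4.1.

(a)⇒(c). Suppose $h\le\min\{r,m_\pi\}$. By Lemma 2.3, the cocycle $g\mapsto g\ell-\ell$ takes values in $V_0$. Define $V=V_0\oplus\mathbb Q_px$ by $gx=x+(g\ell-\ell)$. The cocycle becomes a coboundary in $B_{\mathrm{cris}}\otimes V_0\simeq B_{\mathrm{cris}}$. So $V$ is crystalline, with weights $0$ and $h$.

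The stabilizer of $x$ is exactly $G_{\underline\pi}$. Take a stable lattice $\Lambda$ containing $x$. Then no single $s$ makes all the maps $\mathbb Z/p^n\to\Lambda/p^n$, $1\mapsto x$, equivariant under $G_s$.

(c)⇒(b). Let $H_c$ be the closed subgroup of those $g$ that commute with every $p^c\psi$. These groups increase with $c$. Let $H_\infty$ be their union. It suffices to prove $H_\infty=G$. Indeed, some $H_c$ is then open by Baire's theorem, and a later one equals $G$.

Suppose that $g\notin H_\infty$, say $g\in G_N\smallsetminus G_{N+1}$. By Proposition 4.5 (1), $\mathfrak t^r\in(\alpha_g,p^c)$ for every $c$. So all coordinates of $\mathfrak t^r/\alpha_g\in W(\mathrm{Fr}R)$ lie in $R$, that is, $\alpha_g$ divides $\mathfrak t^r$. Hence $r\ge1$, and
$$u_g\ \text{ divides }\ (\mathfrak t\,\xi_0\cdots\xi_N)^r=\varphi^N(\mu)^r.\tag{4.4}$$
Since $\varphi^n(\mu)/p^n\to t$, the sequence $\varphi^n(u_g)/p^{nr}$ does not tend to $0$. Lemma 2.3 (1) gives $h\le r$. So $h>m_\pi$ by (c), and the subgroup $H$ of Lemma 2.3 (3) is proper.

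By (4.4), $u_g$ is a unit of $B_{\mathrm{cris}}$. By Lemma 2.3 (2), $(g\ell-\ell)/(\epsilon t^h)$ is then a unit of $B_{\mathrm{cris}}^{\varphi=1}$. Either this element or its inverse lies in $\mathrm{Fil}^0$, so it belongs to $\mathbb Q_p$. Thus $g\in H$.

We have shown that if $H_\infty\ne G$, then $G=H_\infty\cup H$ is a union of two proper subgroups. This is impossible. ∎

*Proof of Corollary 4.3.* For the upper bound, we may assume $m\ge1$ by Theorem 4.1. Here $u=[\bar u]$, and $\alpha_g$ is $u\mathfrak t$ times a unit.

Newton polygons of Teichmüller expansions are multiplicative [FF, Chapter 1]. From $\mathfrak t=\xi_{-1}\cdots\xi_{-i}\,\varphi^{-i}(\mathfrak t)$, we see that the polygon of $\mathfrak t^{r-1}$ has the vertices
$$\Big((r-1)i,\ \frac{r-1}{p^i(p-1)}\Big),\qquad i\ge0 .$$
For $c=(r-1)m$, the coefficient of $p^c$ in $\mathfrak t^{r-1}$ therefore has valuation less than $1/e$. Hence $\mathfrak t^{r-1}\notin(u,p^{c+1})$, and so $\mathfrak t^r\notin(\alpha_g,p^{c+1})$. By Proposition 4.5, every $p^c\psi$ is $G$-equivariant. Since $er<p^m\kappa$, Lemma 4.6 and Theorem 4.1 show that $s=c+m=rm$ works.

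For the lower bound, put $n=\lfloor(r-1)/(p-1)\rfloor$ and assume $n\ge1$. Let $\chi$ be the cyclotomic character. Let $G$ act on functions on $1+p\mathbb Z_p$ by $(gP)(X)=P(\chi(g)^{p-1}X)$. Let $Z$ be the lattice of those $P\in\bigoplus_{i=1}^n\mathbb Q_pX^i$ that are integral and constant modulo $p^n$ on $1+p\mathbb Z_p$.

Taking this constant is an equivariant map $Z\to\mathbb Z/p^n$. It is surjective, since it sends $1-(1-X)^n$ to $1$. The weights and slopes of $Z(1)$ are $1+(p-1)i$ for $1\le i\le n$, and these lie in $[2,r]$.

Apply Proposition 4.8 with $\mathcal N=Z(1)$, with zero multiplication, and with
$$\mathfrak n=\mu_{p^n},\qquad\Lambda=\mathbb Z_p\oplus\mathcal N,\qquad\bar\Lambda=\mathbb Z/p^n\oplus\mathfrak n,\qquad\tau(g)=g\pi_n/\pi_n .$$
Then $\bar\Lambda_\tau\in\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G)$, and its vector $(1,0)$ has stabilizer exactly $G_n$. Hence $s\ge n$. ∎
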